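\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title[Base sizes and regular orbits]{Base sizes of imprimitive linear groups and regular orbits of subgroups of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{base size, imprimitive linear group, distinguishing number, regular orbit}

\begin{document}

\begin{abstract}
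Let $H$ be any subgroup of $\GL_d(q)\wr S_\ell$ that is transitive on the summands of $V=V_d(q)^\ell$, where $q^d>2$. We show that the base size of $H$ is either at most $d+2$, or equal to $\lceil\log|H|/\log|V|\rceil+c$ with $c\in\{0,1\}$. This follows from a criterion for a subgroup of a wreath product to have a regular orbit. The criterion also shows that the distinguishing number of a transitive group $L$ of degree $\ell$ is at most $5$ or less than $e|L|^{1/\ell}$. The constant $e$ is optimal and replaces the constant $48$ of Duyan, Halasi and Mar\'oti. As an application, we obtain a sharp form of Pyber's bound for affine groups whose stabilisers contain $\SL_d(q)^\ell$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{base} for a permutation group $G$ on $\Omega$ is a subset of $\Omega$ with trivial pointwise stabiliser, and the \emph{base size} $b_\Omega(G)$ is the least cardinality of a base. Counting the images of a base gives $b_\Omega(G)\geq\log|G|/\log|\Omega|$. In this paper, we show that this estimate is almost exact for an irreducible imprimitive linear group, unless the base size is small compared with the dimension of a summand.

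Write $V_d(q)$ for the vector space $\mathbb{F}_q^d$ and $[\ell]$ for $\{1,\ldots,\ell\}$. The \emph{distinguishing number} $d(L)$ of $L\leq S_\ell$ is the least number of colours in a colouring of $[\ell]$ with trivial stabiliser in $L$. Fawcett and Praeger \cite[Theorem 1.1]{FP} proved that, for $V=V_d(q)^\ell$,
\begin{equation}\label{eq:FP}
b_V(\GL_d(q)\wr L)=\min\left\{b:\tbinom{b}{d}_q\geq d(L)\right\}
=d+\left\lceil\tfrac{\log d(L)}{d\log q}\right\rceil+c,\qquad c\in\{-1,0\}.
\end{equation}
For a subgroup of $\GL_d(q)\wr L$, this is only an upper bound, and it may be too large by about $d$. Our main result applies to every subgroup that is transitive on the summands, and it involves the order of the group in place of a distinguishing number.

\begin{thm}\label{thm:base}
Let $d$ and $\ell$ be positive integers and $q$ a prime power with $q^d>2$. If $H\leq\GL_d(q)\wr S_\ell$ is transitive on the $\ell$ summands of $V:=V_d(q)^\ell$, then
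$$\left\lceil\frac{\log|H|}{\log|V|}\right\rceil\leq b_V(H)\leq
\max\left\{d+\delta,\ \left\lceil\frac{\log|H|}{\log|V|}+\varepsilon\right\rceil\right\},$$
where $\varepsilon:=\min\{1,\frac{\log 8}{d\log q}\}$, and $\delta:=2$ if $(d,q)=(1,3)$ or $(2,2)$, while $\delta:=1$ otherwise.
\end{thm}

Every irreducible imprimitive linear group satisfies these hypotheses, so we have the following.

\begin{cor}\label{cor:base}
Let $V$ be a finite-dimensional $\mathbb{F}_q$-vector space, and let $H\leq\GL(V)$ be an irreducible group preserving a decomposition of $V$ into at least two summands of dimension $d$. If $b_V(H)>d+\delta$, then $b_V(H)=\lceil\log|H|/\log|V|\rceil+c$, where $c=0$ or $1$.
\end{cor}

The closest earlier results are due to Duyan, Halasi and Mar\'oti \cite{DHM} and to Halasi, Liebeck and Mar\'oti \cite[Section 5]{HLM}. They give
$$b_V(H)\leq 2\frac{\log|H|}{\log|V|}+O(1)\qquad\text{and}\qquad b_V(H)\leq\frac{\log|H|}{\log|V|}+b(K)+O(1),$$
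where $K$ is the group induced on a summand by its stabiliser, and its base size $b(K)$ can be as large as $d$. For groups with $b_V(H)>d+\delta$, Corollary \ref{cor:base} removes both the factor $2$ and the term $b(K)$, and its additive error is best possible (cf.\ Remark \ref{rem:sharp}). It does not supersede those bounds for groups of smaller base size.

We deduce Theorem \ref{thm:base} from a result on arbitrary wreath products in product action. A group \emph{involves} $A_r$ if $A_r$ is isomorphic to a quotient of one of its subgroups, and $e$ denotes the base of the natural logarithm.

\begin{thm}\label{thm:orbits}
Let $r\geq5$, and let $P$ be a permutation group on a finite set $X$ that has at least $r$ regular orbits and does not involve $A_r$. If $G\leq P\wr S_\ell$ is transitive on $[\ell]$ and
$$|G|^{1/\ell}\leq\frac{r+1}{e}\,|P|^{1-1/r},$$
then $G$ has a regular orbit on $X^\ell$.
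\end{thm}

For a full wreath product $P\wr L$, a regular orbit exists precisely when $P$ has at least $d(L)$ regular orbits. This is the principle of Bailey and Cameron \cite[Theorem 2.13]{BC} that underlies \eqref{eq:FP}. It uses each regular orbit of $P$ as a single colour, whereas Theorem \ref{thm:orbits} also exploits the choice of a point within each orbit. The case $P=1$ is already of interest.

\begin{cor}\label{cor:dist}
If $L\leq S_\ell$ is transitive, then $d(L)\leq5$ or $d(L)<e|L|^{1/\ell}$.
\end{cor}

This improves the bound $d(L)\leq48|L|^{1/\ell}$ of \cite[Theorem 1.2]{DHM} for every transitive group. The constant $e$ cannot be lowered, since $d(S_\ell)/(\ell!)^{1/\ell}$ tends to $e$.

Our application concerns Pyber's conjecture \cite{Pyb}, which asserts that the base size of a primitive group $G$ of degree $n$ is $O(\log|G|/\log n)$. Its proof was completed in \cite{DHM}, and the explicit bound $2\log|G|/\log n+24$ was obtained in \cite{HLM}. For the affine groups below, \cite[Theorem 1.4]{FP} gives the bound $C\log|G|/\log n+C+2$ with $C\geq2$, provided that the group induced on the summands lies in one of four families. We allow any transitive group and obtain the optimal constants.

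\begin{thm}\label{thm:Pyber}
Let $\ell\geq2$ and $q^d\geq4$, and let $V:=V_d(q)^\ell$. Suppose that $\SL_d(q)^\ell\leq G_0\leq\GL_d(q)\wr S_\ell$ and that $G_0$ is transitive on the summands. Then the affine group $G:=V:G_0$, of degree $n=q^{d\ell}$, satisfies
$$\left\lceil\frac{\log|G|}{\log n}\right\rceil\leq b_V(G)\leq\left\lceil\frac{\log|G|}{\log n}\right\rceil+1.$$
\end{thm}

When $d=1$, this covers every irreducible monomial group $G_0$ over a field with at least four elements.

Our method needs $r\geq5$. In particular, we do not know whether $d(L)<e|L|^{1/\ell}$ also holds for transitive groups with $3\leq d(L)\leq5$. Nor do we know whether one can always take $\delta=1$ in Theorem \ref{thm:base}.

\begin{rem}\label{rem:sharp}
Let $b>d$, let $\ell:=\binom bd_q+1$, and let $H:=\GL_d(q)\wr S_\ell$. Then $b_V(H)=b+1$ by \eqref{eq:FP}, while
$$|H|^{1/\ell}\leq\tfrac{\ell+1}{2}|\GL_d(q)|\leq\tbinom bd_q|\GL_d(q)|<q^{db}.$$
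Hence the upper bounds in Corollary \ref{cor:base} and Theorem \ref{thm:Pyber} are attained for all admissible $d$ and $q$, by groups of arbitrarily large base size. Moreover, $|H|^{1/\ell}\sim q^{db}/e$ as $b\to\infty$, so the $8$ in the definition of $\varepsilon$ cannot be replaced by a number less than $e$. The term $d+\delta$ cannot be omitted either: for even $d$, the group $H=\Sp_d(q)\wr C_\ell$ has $b_V(H)\geq d$ and $\log|H|/\log|V|<(d+3)/2$.
\end{rem}

Our results rely on the classification of the finite simple groups, but only through Theorem \ref{thm:prim}.

Section \ref{s:prelim} contains notation and lemmas on colourings and wreath products. We prove Theorem \ref{thm:orbits} and Corollary \ref{cor:dist} in Section \ref{s:orbits}, Theorem \ref{thm:base} and Corollary \ref{cor:base} in Section \ref{s:base}, and Theorem \ref{thm:Pyber} in Section \ref{s:Pyber}.

\section{Preliminaries}\label{s:prelim}

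All groups are finite and act on the right. A point or colouring is \emph{regular} if its stabiliser is trivial. By a \emph{block} of a transitive group $L$ we mean a block of imprimitivity with at least two points, possibly the whole set. We write $L^B$ for the group induced on $B$ by its setwise stabiliser; this is primitive when $B$ is a minimal block. For $r\geq5$, the class of groups not involving $A_r$ is closed under subgroups, quotients and extensions, and its members do not involve $A_m$ for any $m\geq r$.

Let $P\leq\Sym(X)$. We use a bar for the projection $P\wr S_\ell\to S_\ell$. The group $P\wr S_\ell$ acts on $X\times[\ell]$, permuting the \emph{fibres} $F_i:=X\times\{i\}$. Its product action on $X^\ell$ is obtained by identifying $v\in X^\ell$ with $\{(v_i,i):i\in[\ell]\}$. When $P$ is semiregular, we shall repeatedly use the following fact:
\begin{equation}\label{eq:free}
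\text{if $g$ fixes $v\in X^\ell$ and $\bar g$ fixes $i$, then $g$ acts trivially on $F_i$.}
\end{equation}

The next theorem is due to Seress \cite{Ser} and Dolfi \cite[Lemma 1]{Dol}, building on work of Cameron, Neumann and Saxl \cite{CNS}. The five exceptions are also listed in \cite[Tables 1 and 2]{DevHM}.

\begin{thm}[\cite{CNS,Ser,Dol}]\label{thm:prim}
Let $J$ be a primitive group of degree $n$ that does not contain $A_n$. Then $d(J)\leq4$, and if $d(J)=4$, then $(J,n)$ is one of $(\PGL_2(5),6)$, $(\PSL_3(2),7)$, $(\AGL_3(2),8)$, $(M_{11},11)$ and $(M_{12},12)$.
\end{thm}

We need two estimates for factorials.

\begin{lemma}\label{lem:fact}
\begin{itemize}
\item[(i)] If $m\geq4$, then $m!>((m+2)/e)^m>2((m+1)/e)^m$.
\item[(ii)] If $m\geq1$, then $m!\leq1.3^{\binom{m+2}{2}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $m=4,\ldots,8$, the middle term is less than $24$, $114$, $650$, $4362$ and $33547$ respectively. For $m\geq9$, use $m!>\sqrt{2\pi m}\,(m/e)^m$ and $\sqrt{2\pi m}>e^2>(1+2/m)^m$. The second inequality holds since $((m+2)/(m+1))^m\geq(6/5)^4>2$.

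(ii) This is checked directly for $m\leq5$, and it follows by induction since $m\leq1.3^{m+1}$ for $m\geq6$.
\end{proof}

A group with one regular colouring has many once further colours are available. The following proof adapts Ta-Shma's proof of the Isolation Lemma \cite{TaS}.

\begin{lemma}\label{lem:many}
Let $J\leq S_n$ and $r\geq d(J)$, and let $k:=r-d(J)+1$. Then $J$ has at least $\max\{\binom{n+k-1}{n},k^n/|J|\}$ regular orbits on $[r]^n$.
\end{lemma}

\begin{proof}
Fix a regular vector $y\in\{0,\ldots,d(J)-1\}^n$. From each orbit of $J$ on $[k]^n$, choose $x$ so that the inner product $x\cdot y$ is maximal. Then $x+y\in[r]^n$. For $1\neq g\in J$, we have $x^g\cdot y\leq x\cdot y$ and $y^g\cdot y<y\cdot y$, so $(x+y)^g\cdot y<(x+y)\cdot y$. Thus $x+y$ is regular, and it is the unique vector in its orbit having maximal inner product with $y$. Hence the orbit of $x+y$ determines $x$. Finally, $J$ has at least $k^n/|J|$ orbits on $[k]^n$, and at least as many as $S_n$ has.
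\end{proof}

The triangular pattern in the next proof, which we use again in Lemma \ref{lem:tall}, appears in \cite[Section 2]{DHM}.

\begin{lemma}\label{lem:grid}
If $m\leq s\leq2^m$, then $S_m\times S_s$ has distinguishing number at most $3$ on $[m]\times[s]$.
\end{lemma}

\begin{proof}
For $j\leq m$, give $(i,j)$ colour $3$ if $i\leq j$ and colour $1$ otherwise. Colour the other columns with distinct words in $\{1,2\}^m$. The rows contain different numbers of points of colour $3$, so an element preserving the colouring fixes every row. It then fixes every column, as the columns carry distinct words.
\end{proof}

The following refines \cite[Theorem 2.8]{DHM}, where the bound is $12$, in the non-abelian case.

\begin{lemma}\label{lem:semisimple}
Let $K$ be an imprimitive group with a transitive normal subgroup $M$ that is a direct power of a non-abelian simple group $T$. Let $\Delta$ be a minimal block, of size $m$. Then $d(K)\leq4$. If $m\geq5$ and $K^\Delta\geq A_m$, then $d(K)\leq3$.
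\end{lemma}

\begin{proof}
We use induction on the degree. Let $t$ be the number of images of $\Delta$, let $K^*$ be the group induced on them, and let $N$ be the kernel of this action. Write $M=M_1\times M_2$, where $M_1:=M\cap N$. Then $M_2$ is normal in $K$, centralises $N$, and is transitive on the $t$ blocks. Hence the actions of $N$ on these blocks are all equivalent, and so faithful.

By induction and Theorem \ref{thm:prim}, either $d(K^*)\leq4$, or $K^*\geq A_t$ and $M_2\cong T\cong A_t$. In the latter case, the stabiliser $M_1\times A_{t-1}$ of $\Delta$ in $M$ is transitive on $\Delta$, so $t=5$ or $m\geq t-1$. Thus $d(K^*)\leq\max\{5,m+1\}$ in all cases.

The \emph{content} of a coloured block is the multiset of its colours. If the contents form a regular colouring for $K^*$, then the stabiliser of the colouring lies in $N$. Suppose that $m\leq4$ or $K^\Delta\not\geq A_m$. Then $d(K^\Delta)\leq4$, and four colours provide $\binom{m+3}{3}\geq d(K^*)$ contents. Give $\Delta$ a colouring that is regular for $K^\Delta$, and extend it so that the contents are regular for $K^*$. This shows that $d(K)\leq4$.

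Now suppose that $m\geq5$ and $K^\Delta\geq A_m$. If $N=1$, then three colours suffice, as $\binom{m+2}{2}\geq d(K^*)$. Otherwise $N$ acts on $\Delta$ as $A_m$ or $S_m$. Then $N$ is not semiregular, so it does not centralise $M$. Therefore $M_1\neq1$ and $T\cong A_m$, whence $t\geq m$ and $d(K^*)\leq m$. Since $t\geq m$, we can choose one point from each block to form a base for $N$. Give these points colour $3$. Colouring the other points with $1$ and $2$ provides $m$ contents, so the contents can be made regular for $K^*$. Thus $d(K)\leq3$.
\end{proof}

Our last lemma describes subgroups of wreath products that induce an alternating or symmetric group. It rests on the classical observation, used by Bochert \cite{Boc}, that two permutations whose supports share just one point have a $3$-cycle as their commutator.

\begin{lemma}\label{lem:alt}
Let $Z\leq\Sym(W)$ be semiregular, and let $R\trianglelefteq Q\leq Z\wr S_m$, where $m\geq5$ and $\overline R=A_m$. Let $h:=3$ if $m=6$, and $h:=2$ otherwise. Then one of the following holds.
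\begin{itemize}
\item[(a)] Every element of $Q$ that acts trivially on $h$ fibres lies in $Z^m$, and $|Q|\leq|Z|^m\,m!/(m-h)!$.
\item[(b)] After conjugation by an element of $Z^m$, there exist $Y\leq Z$ and $D\trianglelefteq Q$ such that
$$D\leq R,\qquad\overline D=A_m,\qquad|D|\geq|Y|^{m-1}m!/2,\qquad|Q:D|\leq2|Z|.$$
Moreover, $Q$ permutes the sets $O\times[m]$, where $O$ is an orbit of $Y$ on $W$, and induces on them a semiregular group of order at most $|Z:Y|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $S\subseteq[m]$, let $Q[S]$ be the subgroup of $Q$ acting trivially on $F_i$ for all $i\notin S$. If $|S|=m-h$, then $|Q:Q[S]|\leq|Z|^h\,m!/(m-h)!$, and these subgroups are all conjugate. So either (a) holds, or $\overline{Q[S]}\neq1$ for every $S$ of size $m-h$. Assume the latter. Since the stabiliser of such a set $S$ in $A_m$ induces $\Sym(S)$, the group $\overline{Q[S]}$ is normal in $\Sym(S)$. As $m-h\neq4$, it contains $\Alt(S)$.

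Suppose that $\overline{Q[S]}\geq\Alt(S)$ for all sets $S$ of some size $k+1\leq m-2$. Write a $k$-set $S$ as the intersection of two $(k+1)$-sets $S'$ and $S''$. If $x\in Q[S']$ and $y\in Q[S'']$ induce elements of $\Alt(S)$, then $[x,y]\in Q[S]$. Thus $\overline{Q[S]}$ contains the derived subgroup of $\Alt(S)$. It follows that $\overline{Q[S]}$ is transitive on $S$ for all $4$-sets if $m\geq7$, and we already know this for all $3$-sets if $m\leq6$. Hence there exist $x,y\in Q$ and $i\in[m]$ such that
\begin{equation}\label{eq:meet}
\text{$\bar x$ and $\bar y$ both move $i$, and on every other fibre $x$ or $y$ acts trivially.}
\end{equation}

For $g\in Q$ with $i^{\bar g}\neq i$, let $t(g,i)\in Z\wr S_m$ be the involution that agrees with $g$ on $F_i$ and is trivial outside $F_i\cup F_i^g$. A \emph{rotation} is an element of order $3$ that permutes three fibres cyclically and is trivial on the others. If \eqref{eq:meet} holds, then $y$ agrees with $t:=t(y,i)$ on the support of $x$, and $x$ agrees with $t':=t(x,i)$ on the support of $t$. Therefore $[x,y]=x^{-1}x^t=t^xt=(t't)^2$. Since $t't$ is a rotation,
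\begin{equation}\label{eq:comm}
[x,y]=t(y,i)\,t(x,i),\quad\text{and this element is a rotation.}
\end{equation}
So $Q$ contains a rotation $x$. As $m\geq5$, some $R$-conjugate $y$ of $x$ satisfies \eqref{eq:meet} with $x$, and then $[x,y]\in R$ because $xR=yR$. Thus $R$ contains a rotation, and by conjugation it contains one inducing any given $3$-cycle. Let $D$ be generated by the rotations in $R$. Then $D\trianglelefteq Q$ and $\overline D=A_m$.

Let $\mathcal T$ be the set of all $t(x,i)$ where $x\in R$ is a rotation moving $F_i$. Suppose that $t\in\mathcal T$ interchanges $F_i$ and $F_j$. Inverting $x$ if necessary, we have $t=t(x,i)$ for a rotation $x\in R$ with $\bar x=(i,j,k)$. We claim that $k$ can be replaced by any $k'\notin\{i,j,k\}$. Indeed, choose a rotation $y\in R$ with $i^{\bar y}=k'$ that satisfies \eqref{eq:meet}. By \eqref{eq:comm}, $t\,t(y,i)$ is a rotation in $R$; it induces $(i,j,k')$ and agrees with $t$ on $F_i$.

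By this claim and \eqref{eq:comm}, we have $tt'\in D$ whenever $t,t'\in\mathcal T$ move exactly one common fibre. For any other pair $t,t'\in\mathcal T$, some $t''\in\mathcal T$ moves exactly one fibre in common with each, so again $tt'=(tt'')(t''t')\in D$. Conversely, a rotation $x$ moving $F_i$ equals $t(x,i)t(x^{-1},i)$. Hence $D$ consists of those elements of $E:=\langle\mathcal T\rangle$ that induce even permutations.

Conjugating by an element of $Z^m$, we may assume that $\mathcal T$ contains the transpositions $(1,i)$ of the top group, so that $S_m\leq E$. Each member of $\mathcal T$ is the product of a transposition $(i,j)$ and an element of $Z^m$ with entries $z$ and $z^{-1}$ in positions $i$ and $j$, and $1$ elsewhere. Let $Y$ be generated by all the elements $z$ that arise. Then $E\leq Y\wr S_m$. For each such $z$ and each $i<m$, the group $E$ contains the element with entries $z$ and $z^{-1}$ in positions $i$ and $m$. So $D\cap Y^m=E\cap Y^m$ projects onto $Y^{m-1}$. Thus $|D|\geq|Y|^{m-1}m!/2$, and the orbits of $D$ on $W\times[m]$ are the sets $O\times[m]$.

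The group $Q$ permutes these orbits. If $(z_1,\ldots,z_m)\sigma\in Q$ fixes $O\times[m]$, then each $z_i$ fixes $O$, so $z_i\in Y$ because $Z$ is semiregular. Hence the induced group is semiregular, and the kernel lies in $Y\wr S_m$. Each orbit of $Z$ contains $|Z:Y|$ orbits of $Y$, so the induced group has order at most $|Z:Y|$. Finally, $|Q|\leq|Y|^m\,m!\,|Z:Y|\leq2|Z||D|$.
\end{proof}

\section{Regular orbits in product actions}\label{s:orbits}

Define $\Theta(p,r):=\frac{r+1}{e}\,p^{1-1/r}$. Until the end of the proof of Theorem \ref{thm:orbits}, we suppose that $G\leq P\wr S_\ell$ is a counterexample to that theorem, with $\ell$ minimal over all choices of $P$, $X$ and $r$. Clearly $\ell\geq2$. Let
$$L:=\overline G,\qquad\psi:=\frac{r+1}{e},\qquad\theta:=\Theta(|P|,r)=\psi|P|^{1-1/r},$$
so that $|G|\leq\theta^\ell$. Since $(e/2)^5>4$, we have
\begin{equation}\label{eq:half}
\left(\tfrac{r+1}{2}\right)^n=\left(\tfrac e2\right)^n\psi^n>4\psi^n\qquad\text{for }n\geq5.
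\end{equation}

Replacing $X$ by a union of $r$ regular orbits, we may assume that $X=P\times[r]$, with $P$ acting on the first factor by right multiplication. We call the second component of a point of $X$ its \emph{label}. Then $X^\ell=P^\ell\times[r]^\ell$ as a $G$-set, where $G$ acts on the labellings $[r]^\ell$ through $L$. By \eqref{eq:free}, if $J\leq S_n$ has $u$ regular orbits on $[r]^n$, then the points with these labellings form $u$ regular orbits of $P\wr J$ on $X^n$.

The minimality of $\ell$ is used through the following lemma.

\begin{lemma}\label{lem:reduce}
Let $G_1\leq G$ permute transitively the parts of a partition of $[\ell]$, and let $B$ be a part, of size $n\geq2$. Let $Q\leq P\wr\Sym(B)$ contain the group induced on $X\times B$ by the stabiliser of $B$ in $G_1$. Let $X'$ be the union of $u\geq r$ regular orbits of $Q$ on $X^B$. Suppose that one of the following holds.
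\begin{itemize}
\item[(i)] There exists $D\trianglelefteq Q$ whose elements, extended trivially to the other fibres, lie in $G_1$, such that $Q/D$ does not involve $A_u$ and $|D|\,\Theta(|Q/D|,u)\geq\theta^n$.
\item[(ii)] $Q=P\wr J$, where $u>n$ and $(u+1)|J|^{1-1/u}\geq e\psi^n$.
\item[(iii)] $u\geq\binom{n+2}{2}$ and $|X'|\geq3.6\,(\psi|P|)^n$.
\end{itemize}
Then $G_1$ has a regular point $v\in X^\ell$ such that $v^g|_B\in X'$ for all $g\in G_1$. In particular, $G_1\neq G$.
\end{lemma}

\begin{proof}
Suppose that (i) holds, and let $t:=\ell/n$. Use elements of $G_1$ to identify $X\times B'$ with $X\times B$ for each other part $B'$. Then $D^t\leq G_1\leq Q\wr S_t$. The group $Q/D$ is semiregular, with $u$ orbits, on the set $X''$ of $D$-orbits in $X'$. Moreover, $G_1/D^t\leq(Q/D)\wr S_t$ is transitive on $[t]$ and has order at most $(\theta^n/|D|)^t\leq\Theta(|Q/D|,u)^t$. Since $t<\ell$, it has a regular point in $(X'')^t$. Any lift $v\in(X')^t$ of this point has its stabiliser in $D^t$, which is semiregular on $(X')^t$. Thus $v$ is as required.

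If (ii) or (iii) holds, then $u\geq r$ and $u>n$, so $Q$ does not involve $A_u$. We verify (i) with $D=1$. In case (ii), $\Theta(|Q|,u)\geq\psi^n|P|^{n(1-1/u)}\geq\theta^n$. In case (iii), Lemma \ref{lem:fact}(ii) gives $|Q|^{1/u}\leq1.3\,|P|^{n/r}$, so
$$\Theta(|Q|,u)\geq\frac{|X'|}{e|Q|^{1/u}}\geq\frac{3.6}{1.3\,e}\,\theta^n>\theta^n.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $B$ be a block of $L$, of size $n$. Then $n\geq r$ and $d(L^B)\geq4$. If $B$ is minimal, then $L^B\geq A_n$.
\end{lemma}

\begin{proof}
In each case we contradict Lemma \ref{lem:reduce}, applied with $G_1=G$ and $Q=P\wr J$.

Suppose that $n<r$. Take $J=S_n$ and $u=\binom rn\geq r$. If $n=r-1$, then $u=r$, and Lemma \ref{lem:fact}(i) gives $(n!)^{1-1/r}>\psi^{(r-1)^2/r}>\psi^{n-1}$, so condition (ii) holds. If $n\leq r-2$, then $u\geq\binom{n+2}{2}$, and $|X'|=f(n)(\psi|P|)^n$ where $f(n):=r!/((r-n)!\,\psi^n)$. The ratio $f(n+1)/f(n)$ decreases with $n$, so $f(n)\geq\min\{f(2),f(r-2)\}$. Now $f(2)\geq5e^2/9>4$, and $f(r-2)>\psi^2>4$ by Lemma \ref{lem:fact}(i). So condition (iii) holds. Hence $n\geq r$.

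From now on take $J=L^B$. If $d(J)\leq(r+1)/2$, then Lemma \ref{lem:many} applies with $k\geq(r+1)/2\geq3$, and condition (iii) holds by \eqref{eq:half}. Hence $d(J)>(r+1)/2\geq3$.

Finally, suppose that $B$ is minimal and $J\not\geq A_n$. Then $d(J)=4$, so $r\in\{5,6\}$ and $J$ is one of the five groups in Theorem \ref{thm:prim}. By Lemma \ref{lem:many}, we may take $u=\binom{n+r-4}{n}>n$. The last two rows below give lower bounds for $(u+1)|J|^{1-1/u}/(e\psi^n)$.
$$\begin{array}{c|ccccc}
n&6&7&8&11&12\\
|J|&120&168&1344&7920&95040\\ \hline
r=5&1.5&1.1&3.9&2.9&15\\
r=6&3.6&2.6&9.9&6.2&33
\end{array}$$
Thus condition (ii) holds.
\end{proof}

Let $M$ be a minimal normal subgroup of $L$, let $\Sigma$ be an orbit of $M$, and let $\Delta\subseteq\Sigma$ be a minimal block of $L$, of size $m$. By Lemma \ref{lem:blocks}, we have $m\geq r$ and $L^\Delta\geq A_m$. The transitive normal subgroup $M^\Delta$ of $L^\Delta$ contains $A_m$, so $M$ is non-abelian. If $\Delta\neq\Sigma$, then $d(L^\Sigma)\leq3$ by Lemma \ref{lem:semisimple}, contrary to Lemma \ref{lem:blocks}. Therefore $\Delta=\Sigma$, the group $M$ is a direct power of $A_m$, and exactly one simple factor of $M$ acts non-trivially on each orbit.

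We call the orbits of $M$ \emph{columns}. A \emph{grid} is the union of all the columns that are isomorphic, as $M$-sets, to a given column. A \emph{row} is the set of all points having the same stabiliser in $M$ as a given point. The columns, the grids and the rows form three $L$-invariant partitions of $[\ell]$. Let $s$ be the number of columns in a grid; this is essentially the linking factor of \cite{BS,DHM}. A grid $B$ has $m$ rows, each meeting each of its columns once. So we may write $B=[m]\times[s]$ and $L^B\leq S_m\times S_s$.

If $m\neq6$, then $A_m$ has only one transitive action of degree $m$, so each simple factor of $M$ moves the points of just one grid. The group $A_6$ has two such actions, and a point stabiliser for either is transitive in the other. So if $m=6$, then it is also possible that every simple factor moves the points of two grids.

\begin{lemma}\label{lem:wide}
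Each simple factor of $M$ moves the points of just one grid, and $s\leq2^m$.
\end{lemma}

\begin{proof}
Suppose not. Let $k:=1$ if each factor moves the points of two grids. Otherwise $s>2^m$, and we let $k:=m-2$. In each grid choose a sequence of $k$ distinct rows, which we call \emph{pinned}. The group $M$ is transitive on the set of all such choices, so the stabiliser $L_1$ of our choice satisfies $L=L_1M$. Hence $L_1$ is transitive on the columns. Let $G_1$ be its preimage in $G$.

We define a group $J$ with $L_1^\Delta\leq J\leq\Sym(\Delta)$ that fixes the $k$ pinned points of $\Delta$. If $k=m-2$, then $J$ is generated by the transposition of the two unpinned points. If $k=1$, then $(L_1\cap M)^\Delta$ is a normal subgroup of $L_1^\Delta$ of order $360/36=10$, and we let $J\cong\AGL_1(5)$ be the normaliser of its subgroup of order $5$.

Consider the labellings of $\Delta$ that are regular for $J$ and use the label $r$ at the first pinned point and nowhere else. Let $\nu$ be their number, and let $u:=\nu/|J|$. If $k=m-2$, then $\nu=(r-1)^{m-2}(r-2)$. So $u\geq3^{m-2}\geq\binom{m+2}{2}$, and
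$$\frac{\nu}{\psi^m}\geq\frac{r-2}{(r-1)^2}\left(\frac{2e}{3}\right)^r\geq\frac3{16}\left(\frac{2e}{3}\right)^5>3.6.$$
If $k=1$, then $m=6$ and $r\in\{5,6\}$. A non-constant colouring of five points is either regular for $\AGL_1(5)$, or fixed by exactly one of its five involutions. Hence $\nu=x^5-x-5(x^3-x)$ with $x=r-1$; that is, $\nu=720$ or $2520$ for $r=5$ or $6$ respectively. Again $u\geq\binom{m+2}{2}$ and $\nu>3.6\,\psi^m$.

By Lemma \ref{lem:reduce}(iii) with $Q=P\wr J$, the group $G_1$ has a regular point $(\pi,\lambda)\in P^\ell\times[r]^\ell$, where $\lambda$ takes the value $r$ precisely on the first pinned row of each grid. Write $s=s_1+\cdots+s_k$ with distinct positive integers $s_i$. In each grid, assign class $i$ to $s_i$ of the columns, for $1\leq i\leq k$. Let $\tau\in S_\ell$ interchange the first and $i$th pinned points in each column of class $i>1$, and fix all other points.

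In $\lambda^\tau$, the label $r$ occurs $s_i$ times in the $i$th pinned row of each grid, and never in an unpinned row. Suppose that $g\in G$ fixes $(\pi,\lambda^\tau)$. Then $\bar g\in L_1$. The position of the label $r$ in a column determines its class, so $\bar g$ preserves classes and therefore commutes with $\tau$. Thus $g$ lies in $G_1$ and fixes $(\pi,\lambda)$, whence $g=1$. So $G$ has a regular point, a contradiction.
\end{proof}

Fix a grid $B$, and let $T\cong A_m$ be the factor of $M$ that moves its points. Let $Q$ be the group induced on $X\times B$ by the stabiliser of $B$ in $G$. The preimage of $T$ in $G$ acts on the fibres outside $B$ as a subgroup of $P^{\ell-ms}$; let $R$ be the kernel of this action. Since $m\geq r$, the group $P^{\ell-ms}$ does not involve $A_m$, and so $\overline R=T$. We regard $R$ as a normal subgroup of $Q$. It has $\ell/(ms)$ conjugates in $G$ with pairwise disjoint supports, so $|R|\leq\theta^{ms}$.

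Let $Q_0$ be the subgroup of $Q$ fixing every column of $B$. Then $R\trianglelefteq Q_0\leq Z\wr S_m$, where $Z:=P^s$ acts semiregularly on $W:=X^s$, and $X^B=W^m$. We apply Lemma \ref{lem:alt} to $R$ and $Q_0$, and refer to its conclusions as cases (a) and (b). The conjugation in case (b) does not affect labels, and we assume that it has been applied to $G$. In that case $|Y|^{m-1}m!/2\leq|D|\leq\theta^{ms}$, so Lemma \ref{lem:fact}(i) and $m\geq r$ give
\begin{equation}\label{eq:Y}
(m+1)|Y|^{1-1/r}<e\theta^s.
\end{equation}
In the next two lemmas, $X'$ is the set of all regular points of $Q$ on $X^B$, and $u:=|X'|/|Q|$.

\begin{lemma}\label{lem:thin}
We have $s\geq r$.
\end{lemma}

\begin{proof}
If $s>1$, then the rows are blocks, and Lemma \ref{lem:blocks} applies. So suppose that $s=1$. Then $Q=Q_0$ and $Z=P$. We contradict Lemma \ref{lem:reduce} with $G_1=G$.

In case (a), a point in which $h$ labels each occur exactly once is regular, by \eqref{eq:free}. If $m\neq6$, then there are at least $m(m-1)(r-2)^{m-2}\geq((r+1)/2)^m$ such labellings, and $u\geq(r-2)^{m-2}\geq\binom{m+2}{2}$. If $m=6$, then $r\leq6$. Five labels already give $2400$ labellings with multiplicities $3,1,1,1$ and $1800$ with multiplicities $2,1,1,1,1$. Here $4200>3.6\,(7/e)^6$ and $u\geq4200/120>\binom82$. So Lemma \ref{lem:reduce}(iii) applies for all $m$.

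In case (b), let $j:=|P:Y|$, and let $a:=rj$ be the number of orbits of $Y$ on $X$. By \eqref{eq:Y} and the weighted arithmetic--geometric mean inequality,
$$m+1<(r+1)j^{1-1/r}\leq\frac{(r+1)((r-1)j+1)}{r}\leq a+1.$$
Thus $r\leq m<a$, and in particular $|P|\geq j\geq2$.

Let $U$ be the semiregular group, of order at most $j$, that $Q$ induces on the $a$ sets $O\times[m]$. Consider the $m$-element collections of these sets. If $m=a-1$, then all $a$ of them are regular for $U$. Otherwise $\binom am\geq\binom a2\geq9j^2$. An element of $U$ of prime order $p$ fixes no collection unless $p$ divides $m$, in which case it fixes $\binom{a/p}{m/p}\leq\binom am^{1/2}$. So at most $j\binom am^{1/2}\leq\frac13\binom am$ collections are not regular. Either way, at least $\max\{a,\frac23\binom am\}$ collections are regular.

Suppose that the entries of $v\in X^m$ lie in distinct orbits of $Y$ that form a regular collection. An element of $Q$ fixing $v$ is trivial in $U$, so it fixes every coordinate and is the identity. Hence $u\geq a/|U|\geq r$. Moreover, as $a\geq m+1$ and $a|Y|=r|P|$,
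$$|X'|\geq\frac23\,\frac{a!}{(a-m)!}\,|Y|^m\geq\frac23\,\frac{(m+1)!}{(m+1)^m}\,(r|P|)^m>\frac43(m+1)\left(\frac{r|P|}{e}\right)^m\geq8\left(\frac{r|P|}{e}\right)^m.$$
On the other hand, $(1+1/r)^m\leq e^{m/r}$, so
$$e(2|P|)^{1/r}\theta^m\leq e(2e)^{1/r}\left(\frac e{|P|}\right)^{(m-1)/r}\left(\frac{r|P|}{e}\right)^m.$$
Here $(e/|P|)^{(m-1)/r}\leq(e/2)^2$, because either $|P|\geq3$, or $|P|=2$ and $m<2r$. Since $e(2e)^{1/5}(e/2)^2<7.1$ and $|Q/D|\leq2|P|$, we conclude that
$$|D|\,\Theta(|Q/D|,u)\geq\frac{|X'|}{e(2|P|)^{1/r}}>\theta^m.$$
Finally, $D(Q\cap P^m)$ has index at most $2$ in $Q$, so $Q/D$ does not involve $A_u$. As $D\leq R$, Lemma \ref{lem:reduce}(i) applies.
\end{proof}

\begin{lemma}\label{lem:tall}
We have $m\leq2^s$.
\end{lemma}

\begin{proof}
Suppose that $m>2^s$, and let $n:=ms$. Recall that $s\geq r\geq5$. Consider the points $v\in X^B=W^m$ that have label $r$ precisely at the coordinates $(i,j)$ with $i\leq j\leq s$. An element $g\in Q$ fixing $v$ fixes every column and each of the first $s$ rows. So $g\in Q_0$, and by \eqref{eq:free} it acts trivially on $W\times\{i\}$ for $i\leq s$.

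In case (a), it follows that $g=1$. In case (b), $g$ fixes every set $O\times[m]$, so $g=1$ provided that the last $m-s$ entries of $v\in W^m$ lie in distinct orbits of $Y$. Choosing these entries in turn, this condition excludes at most $m|Y|$ of the $((r-1)|P|)^s$ possibilities for each. By \eqref{eq:Y} and $|Y|\leq|P|^s$,
$$m|Y|<e(\psi|P|)^s\leq e\left(\tfrac3{2e}\right)^5((r-1)|P|)^s<\tfrac12((r-1)|P|)^s.$$
In both cases, therefore, $|X'|\geq2^{-m}(r-1)^{n-s(s+1)/2}|P|^n$. Now
$$2^{1/s}(r-1)^{(s+1)/(2m)}\leq2^{1/s}(s-1)^{(s+1)/2^{s+1}}\leq2^{1/5}4^{3/32}<\tfrac43,$$
and $\frac34(r-1)\geq\frac12(r+1)$. Hence $|X'|\geq(e/2)^n(\psi|P|)^n$.

In case (a), $|Q_0|\leq m^2|P|^n$. In case (b), $|Q_0|\leq2|P|^s|D|\leq2|P|^s\theta^n$. Since $m^2\leq\psi^n$ and $s\leq n/r$, we have $|Q|\leq2\,s!\,(\psi|P|)^n$ in both cases. Also $m>6s$, so $s!\leq2^{s^2}\leq2^{n/6}$. As $e/2>2^{5/12}$ and $n>160$, it follows that $u\geq2^{n/4-1}\geq\binom{n+2}{2}$. This contradicts Lemma \ref{lem:reduce}(iii) with $G_1=G$.
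\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:orbits}$]
By Lemmas \ref{lem:wide} and \ref{lem:tall}, we have $s\leq2^m$ and $m\leq2^s$. Lemma \ref{lem:grid}, with $m$ and $s$ interchanged if necessary, gives $d(L^B)\leq3$. This contradicts Lemma \ref{lem:blocks}, so there is no counterexample.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:dist}$]
Suppose that $r:=d(L)-1\geq5$. Then $L$ has no regular orbit on $[r]^\ell$, so Theorem \ref{thm:orbits}, with $P=1$ and $X=[r]$, shows that $|L|^{1/\ell}>d(L)/e$.
\end{proof}

\section{Base sizes of imprimitive linear groups}\label{s:base}

The regular points of $\GL_d(q)$ on $V_d(q)^b$ are the spanning $b$-tuples, and they form exactly $\binom bd_q$ orbits by \cite[Theorem 1.3]{FP}. We first check that Theorem \ref{thm:orbits} applies to this action.

\begin{lemma}\label{lem:GL}
Let $d$, $q$, $\delta$ and $\varepsilon$ be as in Theorem $\ref{thm:base}$. Let $b\geq d+\delta$, $r:=\binom bd_q$ and $P:=\GL_d(q)$. Then $r\geq5$, the group $P$ does not involve $A_r$, and $\Theta(|P|,r)\geq q^{d(b-\varepsilon)}$.
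\end{lemma}

\begin{proof}
We have $r\geq q^d+\cdots+q+1$, and $r\geq13$ when $q^d=3$. So $r\geq5$. Since $P$ acts faithfully on $q^d<r$ points, $|P|\leq(r-1)!<|A_r|$.

Now $r|P|=q^{db}\gamma$, where $\gamma:=\prod_{i=b-d+1}^b(1-q^{-i})\geq1-1/(q^2-q)$. Hence $\Theta(|P|,r)\geq q^{db}/\kappa$, where $\kappa:=e|P|^{1/r}/\gamma$, and it suffices to show that $\kappa\leq\min\{q^d,8\}$.

If $q\geq3$, then $|P|^{1/r}\leq q^{d^2/q^d}\leq3^{4/9}$ and $\gamma\geq5/6$, so $\kappa<6$. If $q=2$ and $d\geq3$, then $|P|^{1/r}\leq\max\{168^{1/15},2^{16/31}\}<1.44$ and $\gamma\geq1/2$, so $\kappa<8$. This leaves $(d,q)=(1,3)$, $(1,4)$, $(1,5)$ and $(2,2)$. As $\kappa$ decreases with $b$, it is then bounded above by
$$\tfrac{27}{26}\,2^{1/13}e<3,\qquad\tfrac{16}{15}\,3^{1/5}e<4,\qquad\tfrac{25}{24}\,4^{1/6}e<5,\qquad\tfrac{128}{105}\,6^{1/35}e<4$$
respectively.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:base}$]
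The lower bound holds for every permutation group. Let $\beta:=\log|H|/\log|V|$ and $b:=\max\{d+\delta,\lceil\beta+\varepsilon\rceil\}$. Then $|H|^{1/\ell}=q^{d\beta}\leq q^{d(b-\varepsilon)}$. By Lemma \ref{lem:GL} and Theorem \ref{thm:orbits}, the group $H$ has a regular orbit on $(V_d(q)^b)^\ell$. This $H$-set is isomorphic to $V^b$, so $b_V(H)\leq b$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:base}$]
Since $H$ is irreducible, it is transitive on the $\ell\geq2$ summands, and we may assume that $H\leq\GL_d(q)\wr S_\ell$. Also $q^d>2$, for otherwise $H$ would fix the vector $(1,\ldots,1)$. Now apply Theorem \ref{thm:base}, noting that $\varepsilon\leq1$.
\end{proof}

\section{Pyber's bound}\label{s:Pyber}

For groups containing $\SL_d(q)^\ell$, the term $d+\delta$ in Theorem \ref{thm:base} can be absorbed.

\begin{proof}[Proof of Theorem $\ref{thm:Pyber}$]
Only the upper bound needs proof. Let $\beta:=\log|G_0|/\log|V|$. Since $\log|G|/\log n=\beta+1$ and $b_V(G)\leq b_V(G_0)+1$, it suffices to show that $b_V(G_0)\leq\lceil\beta\rceil+1$. We have
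$$|\SL_d(q)|=q^{d(d-1)/2}\prod_{i=2}^d(q^i-1)\geq q^{d(d-1)},$$
and $G_0$ contains $\SL_d(q)^\ell$ properly, so $\lceil\beta\rceil\geq d$. The result therefore follows from Theorem \ref{thm:base}, unless $(d,q)=(2,2)$ and $\lceil\beta\rceil=2$.

In this last case, $G_0=\GL_2(2)\wr L$ for a transitive group $L$ with $|L|^{1/\ell}\leq16/6$. As $8e/3<8$, Corollary \ref{cor:dist} gives $d(L)\leq7=\binom32_2$. Hence $b_V(G_0)\leq3$ by \eqref{eq:FP}.
\end{proof}

\end{document}
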